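\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\numberwithin{equation}{subsection}

\newcommand\cM{{\mathcal M}}
\newcommand\cO{{\mathcal O}}
\newcommand\cT{{\mathcal T}}
\newcommand\fb{{\mathfrak b}}
\newcommand\fg{{\mathfrak g}}
\newcommand\fk{{\mathfrak k}}
\newcommand\fm{{\mathfrak m}}
\newcommand\fn{{\mathfrak n}}
\newcommand\aff{\operatorname{aff}}
\newcommand\codim{\operatorname{codim}}
\newcommand\divi{\operatorname{div}}
\newcommand\ev{\operatorname{ev}}
\newcommand\GL{\operatorname{GL}}

\title[The structure of log homogeneous varieties]
{A short proof of the structure theorem for log homogeneous varieties}
\author{Claude}
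\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Brion, a complete log homogeneous variety is a
homogeneous bundle over its Albanese variety, the fiber is spherical,
and the orbits correspond to those of a regular open subset of the
fiber. We give a short proof of this theorem and of its converse. It
uses neither the local structure theorem nor any result on spherical
varieties. Borel's fixed point theorem shows that the vector fields of
a Borel subgroup of a Levi subgroup span the logarithmic tangent space
at some point of each orbit of the fiber. The orbit structure is then
read off from the poles of semi-invariant rational functions.
\end{abstract}

\maketitle

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}
\label{sec:introduction}

Let a connected algebraic group $G$ act faithfully on a complete
nonsingular variety $X$, in characteristic zero. When the action is
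transitive, the Borel--Remmert theorem splits $X$ into an abelian
variety and a flag variety. Brion \cite{Br07} studied the weaker
condition that $G$ preserves a divisor $D$ with normal crossings and
that its Lie algebra generates the sheaf of vector fields tangent to
$D$. Such an $X$ is called log homogeneous. Examples are the
nonsingular complete toric varieties and, more generally, the complete
regular varieties of Bifet, De Concini and Procesi \cite{BDP90}.

\medskip

The main result of \cite{Br07}, Theorem 3.2.1, describes these
varieties. Let $L$ be a Levi subgroup of the largest connected affine
subgroup $G_{\aff}$ of $G$. Then the Albanese morphism of $X$ is a
homogeneous bundle $G \times^I Y \to G/I$ whose fiber $Y$ is spherical
under $L$. Moreover, $Y$ contains an open regular $L$-variety whose
orbits correspond bijectively to those of $G_{\aff}$ in $Y$, and to
those of $G$ in $X$. Conversely, all bundles of this form are log
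homogeneous.

\medskip

After elementary reductions, Brion's proof draws on two substantial
tools. The first is the local structure theorem of \cite{BLV86,Kn94}.
It provides a slice to each closed orbit, and the slice is then
identified with an affine space on which a torus acts diagonally.
Sphericity and regularity are deduced from this model, following Bien
and Brion \cite{BB96}, who treated reductive groups (see also
\cite[Sec.~29]{Ti06}). The second tool is Knop's work \cite{Kn96} on
equivariant automorphisms, which serves to show that the possibly
disconnected group $I$ preserves each $G_{\aff}$-orbit in $Y$. We know
of no proof of the full theorem that avoids these tools. Pezzini's
recent characterization of log homogeneous varieties under affine
groups \cite[Sec.~8]{Pe26} takes the theorem as an input.

\medskip

In this note, we replace both tools with two short lemmas about a
Borel subgroup $B$ of $L$. Write $E = D \cap Y$. The Lie algebra of
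$G_{\aff}$ is the sum of that of $B$ and that of a unipotent group, and
the latter contributes nothing to the logarithmic tangent space at its
fixed points. It follows that $B$ has an open orbit in $Y$, and that a
$B$-stable prime divisor containing a $G_{\aff}$-orbit lies in $E$
(Lemma \ref{lem:borel}). Next, given an orbit closure $Z \subseteq Y$
and an orbit $O$ outside $Z$, we find a $B$-semi-invariant rational
function whose polar set contains $Z$ but not $O$
(Lemma \ref{lem:sep}).

\medskip

The rest is immediate. The variety $Z$ is the intersection of the
components of $E$ that contain it. Counting codimensions, we see that
these components are nonsingular and transversal. And an equivariant
automorphism multiplies every semi-invariant by a scalar, so it cannot
move $Z$. No slice or local model is constructed. The argument is
global, and so it also gives directly the irreducibility of
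intersections of boundary components.

\medskip

Several ideas come from earlier work. The reductions in Section
\ref{sec:pairs} are those of \cite[Secs.~1.1, 1.2, 2.1, 2.2, 2.4]{Br07};
we prove what we need of them. Lemma \ref{lem:borel} refines the
argument of \cite[Lem.~3.1.1]{Br07} from $L$ to $B$. We claim no
novelty for obtaining an open $B$-orbit infinitesimally: as we recall,
this is also done in the lecture notes \cite{Br12}. The property of
$B$-stable divisors in that lemma is known as toroidality, see
\cite{BB96,Pe26}. Replacing a section with a highest weight vector is a
basic device of Luna--Vust theory \cite{LV83,Kn91}, and the action of
equivariant automorphisms on semi-invariants is central to
\cite{Kn96}. Our contribution is to show that these elementary devices,
combined in Lemma \ref{lem:sep} and Proposition \ref{prop:orb}, suffice
for the whole theorem.

\medskip

Section \ref{sec:pairs} contains the definitions, a computation in
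local coordinates, and the reduction to affine groups. Section
\ref{sec:complete} contains the two lemmas and the structure theorem
(Theorem \ref{thm:str}).

\bigskip

\noindent
{\bf Notation and conventions.}
The ground field $k$ is algebraically closed of characteristic zero.
Varieties are irreducible, reduced and separated, and points are closed
points. Lie algebras are denoted by the corresponding gothic letters.
The letter $G$ stands for a connected algebraic group, and $C$ for its
center. A normal variety is {\it spherical} under a connected reductive
group if a Borel subgroup has an open orbit in it.

We use freely the basic theory of affine algebraic groups, including
Levi decompositions, Borel's fixed point theorem, and the fact that a
rational module over a connected reductive group is generated by
eigenvectors of a Borel subgroup. We also need three classical results.

\smallskip

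\noindent
(Chevalley; see \cite{Co02}.) There is a largest closed connected affine
subgroup $G_{\aff} \subseteq G$. It is normal, and $G/G_{\aff}$ is an
abelian variety.

\smallskip

\noindent
(Weil; see \cite[Thm.~3.1, Cor.~3.9]{Mi86}.) A rational map from a
nonsingular variety to an abelian variety is everywhere defined. If its
source is a connected affine algebraic group, it is constant.

\smallskip

\noindent
(Linearization; see \cite[2.4, 2.5]{KKLV89}.) If a connected affine
algebraic group acts on a normal variety, then every invertible sheaf
has a positive power that can be linearized. The global sections of a
linearized invertible sheaf form a rational module.

\section{Log homogeneous varieties}
\label{sec:pairs}

\subsection{Definitions and a local computation}
\label{subsec:def}

A {\it pair} $(X,D)$ consists of a nonsingular variety $X$ and a divisor
$D$ with normal crossings. Thus, at each $x \in X$ there are formal
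coordinates $t_1,\ldots,t_n$ in which $D$ has equation
$t_1 \cdots t_r = 0$. We write $r = r(x)$ for this number of branches.
The irreducible components of $D$ are allowed to be singular. The vector
fields preserving the ideal of $D$ form a locally free sheaf
$\cT_X(-\log D)$, with formal basis
\begin{equation}\label{eqn:basis}
t_1 \partial_1, \ldots, t_r \partial_r, \;
\partial_{r+1}, \ldots, \partial_n
\end{equation}
at $x$. Its fiber at $x$ is denoted by $T_x X(-\log D)$.

If a connected algebraic group $K$ acts on $X$ and preserves $D$, we
speak of a $K$-{\it pair}. We then have evaluation maps
$$
\ev_x : \fk \to T_x X(-\log D),
$$
and we put
$$
X_K := \{ x \in X ~\vert~ \ev_x(\fk) = T_x X(-\log D) \}.
$$
This is an open $K$-stable subset of $X$. The points of
$X_K \setminus D$ have open orbits, so $X_K \setminus D$ is either empty
or a single open orbit. If $X_K = X$, then the $K$-pair is called
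{\it homogeneous}, and $X$ is called a {\it log homogeneous $K$-variety
with boundary $D$}.

Following \cite{BDP90}, a nonsingular $K$-variety is {\it regular} if:

\smallskip

\noindent
(R1) It has an open orbit, and the complement of this orbit (the
{\it boundary}) is a divisor with normal crossings and nonsingular
components.

\smallskip

\noindent
(R2) The closure of each orbit is the transversal intersection of the
boundary components containing that orbit.

\smallskip

\noindent
(R3) Each isotropy group $K_x$ has an open orbit in the normal space to
$K \cdot x$ at $x$.

\begin{lemma}\label{lem:loc}
Let $(X,D)$ be a $K$-pair and let $x \in X$.

\smallskip

\noindent
{\rm (i)} We have $x \in X_K$ if and only if $K \cdot x$ has codimension
$r(x)$ and $K_x$ has an open orbit in the normal space to $K \cdot x$
at $x$.

\smallskip

\noindent
{\rm (ii)} If $K$ is unipotent and fixes $x$, then $\ev_x(\fk) = 0$.
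\end{lemma}

\begin{proof}
Let $a_1(\xi),\ldots,a_n(\xi) \in k$ be the coordinates of $\ev_x(\xi)$
in the basis (\ref{eqn:basis}). The value of $\xi$ in the ordinary
tangent space $T_x X$ is $\sum_{i > r} a_i(\xi) \partial_i$. Hence
$\fk_x$ is the kernel of $(a_{r+1},\ldots,a_n)$. For $\xi \in \fk_x$,
we have
\begin{equation}\label{eqn:eig}
\xi(t_i) \equiv a_i(\xi) \, t_i \pmod{\fm_x^2}
\qquad (1 \leq i \leq r).
\end{equation}

(i) The map $\ev_x$ is onto if and only if both maps
$$
(a_{r+1},\ldots,a_n) : \fk \to k^{n-r}, \qquad
(a_1,\ldots,a_r) : \fk_x \to k^r
$$
are onto. For the first map, this means that $K \cdot x$ has codimension
$r$. In that case $dt_1,\ldots,dt_r$ are coordinates on the normal
space, and by (\ref{eqn:eig}) the action of $\fk_x$ on that space is
diagonal, with weights $a_1,\ldots,a_r$ up to a common sign. So $K_x$
has an open orbit there exactly when the second map is onto.

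(ii) Here $\fk = \fk_x$, so $a_i = 0$ for $i > r$. Each $\xi \in \fk$
acts nilpotently on $\fm_x/\fm_x^2$, so $a_i = 0$ for $i \leq r$ by
(\ref{eqn:eig}).
\end{proof}

In particular, {\it regular varieties are log homogeneous}, since (R1)
and (R2) imply that $K \cdot x$ has codimension $r(x)$.

\subsection{The Albanese fibration}
\label{subsec:alb}

The adjoint representation embeds $G/C$ in $\GL(\fg)$. So the connected
group $G/G_{\aff} C$ is both affine and complete, that is,
\begin{equation}\label{eqn:center}
G = G_{\aff} \, C.
\end{equation}

Let $I \subseteq G$ be a closed subgroup in which $G_{\aff}$ has finite
index; then $G/I$ is an abelian variety. Given an equivariant morphism
from a $G$-variety $X$ to $G/I$, with fiber $Y$ at the base point, we
write $X = G \times^I Y$. The action map $G \times Y \to X$ is then the
base change of the principal $I$-bundle $G \to G/I$. In particular, it
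is smooth and surjective. Each $G$-orbit in $X$ meets $Y$ in a single
$I$-orbit.

\begin{lemma}\label{lem:ind}
Let $X = G \times^I Y$ be as above, where $Y$ is a variety. Let
$D \subset X$ be a closed $G$-stable subset, and $E := D \cap Y$. Then
$X$ is complete if and only if $Y$ is, and $(X,D)$ is a homogeneous
$G$-pair if and only if $(Y,E)$ is a homogeneous $G_{\aff}$-pair.
\end{lemma}

\begin{proof}
The map $G \to G/I$ has sections locally in the \'etale topology. So,
\'etale locally on the complete nonsingular base $G/I$, the couple
$(X,D)$ is the product of $(Y,E)$ with the base. Hence completeness,
nonsingularity and normal crossings hold on one side if and only if
they hold on the other. For pairs, we also get an exact sequence
$$
0 \to T_y Y(-\log E) \to T_y X(-\log D) \to \fg/\fg_{\aff} \to 0
$$
at each $y \in Y$. The evaluation map $\fg \to T_y X(-\log D)$ restricts
to the evaluation map $\fg_{\aff} \to T_y Y(-\log E)$, and induces the
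identity of $\fg/\fg_{\aff}$. Thus $X_G \cap Y = Y_{G_{\aff}}$. As
$X = G \cdot Y$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:alb}
Let $X$ be a nonsingular $G$-variety with an open orbit $X_0$, and assume
that the kernel of the action is affine. Then $X = G \times^I Y$, where
$G_{\aff}$ has finite index in $I$, and $Y$ is a nonsingular variety
with an open $G_{\aff}$-orbit. These conditions determine $I$, and they
determine $Y \subseteq X$ up to translation by $C$. The projection
$X \to G/I$ is the Albanese morphism.
\end{lemma}

\begin{proof}
Choose $x \in X_0$. The group $G_x \cap C$ acts trivially on $X_0$, hence
on $X$, and so it is affine. The quotient $G_x/(G_x \cap C)$ embeds in
$\GL(\fg)$. Thus $G_x$ is affine, and $G_{\aff}$ has finite index in
$I := G_{\aff} G_x$.

By Weil's theorem, the map $X_0 = G/G_x \to G/I$ extends to a morphism
$\alpha : X \to G/I$, which is equivariant by density. Let $Y$ be its
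fiber through $x$. Since $G \times Y \to X$ is smooth, $Y$ is
nonsingular and $X_0 \cap Y$ is dense in $Y$. But
$X_0 \cap Y = I \cdot x = G_{\aff} \cdot x$. So $Y$ is a variety with an
open $G_{\aff}$-orbit.

A morphism $\varphi$ from $X$ to an abelian variety is constant on
$G_{\aff}$-orbits, and hence on the fibers of $\alpha$. So
$g \mapsto \varphi(g \cdot x)$ descends to a morphism $\psi$ on $G/I$,
and $\varphi = \psi \circ \alpha$. Thus $\alpha$ is the Albanese
morphism.

Finally, let $X = G \times^{I'} Y'$ be another such decomposition, with
$G_{\aff} \cdot x'$ open in $Y'$. The group $I'$ contains $G_{x'}$, and
it preserves $G_{\aff} \cdot x'$ because it normalizes $G_{\aff}$. So
$I' = G_{\aff} G_{x'}$. Also $x' \in X_0$, since $X_0 \cap Y'$ is a
nonempty open $G_{\aff}$-stable subset of $Y'$. By (\ref{eqn:center}),
$x' = cg \cdot x$ for some $c \in C$ and $g \in G_{\aff}$. It follows
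that $I' = I$ and $Y' = c \cdot Y$.
\end{proof}

\section{Complete log homogeneous varieties}
\label{sec:complete}

We fix a Levi subgroup $L \subseteq G_{\aff}$ and a Borel subgroup
$B \subseteq L$. In Subsections \ref{subsec:borel} and
\ref{subsec:sep}, $(Y,E)$ is a homogeneous $G_{\aff}$-pair with $Y$
complete, and an {\it orbit} means a $G_{\aff}$-orbit unless another
group is named. Since $G_{\aff}$ is connected, each irreducible
component of $E$ is a union of orbits.

\subsection{The vector fields of a Borel subgroup}
\label{subsec:borel}

We first consider the open set $Y_B$ on which $\fb$ generates
$\cT_Y(-\log E)$.

\begin{lemma}\label{lem:borel}
{\rm (i)} $Y_B$ meets every orbit. In particular, $Y_B \setminus E$ is
an open $B$-orbit in $Y$.

\smallskip

\noindent
{\rm (ii)} A $B$-stable prime divisor that contains an orbit is a
component of $E$.
\end{lemma}

\begin{proof}
(i) Let $B^- \subseteq L$ be a Borel subgroup opposite to $B$. The
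product $N := R_u(G_{\aff}) R_u(B^-)$ of the unipotent radicals is a
connected unipotent group, and
$$
\fg_{\aff} = \fb \oplus \fn.
$$
Let $O$ be an orbit. By Borel's theorem, $N$ fixes some point $y$ of the
complete variety $\overline{O}$. Then $\ev_y(\fn) = 0$ by Lemma
\ref{lem:loc}(ii), so that $\ev_y(\fb) = \ev_y(\fg_{\aff})$ and
$y \in Y_B$. Thus the open set $Y_B$ meets $\overline{O}$, and hence $O$.

(ii) Such a divisor $F$ meets $Y_B$ by (i), and it is disjoint from the
open $B$-orbit $Y_B \setminus E$. So the dense subset $F \cap Y_B$ of
$F$ lies in $E$.
\end{proof}

\subsection{Separation of orbits}
\label{subsec:sep}

The next lemma is the main step. Recall that, $Y$ being nonsingular, a
rational function is regular exactly outside the support of its divisor
of poles, which we call its {\it polar set}.

\begin{lemma}\label{lem:sep}
Let $Z \subseteq Y$ be an orbit closure, and $O$ an orbit disjoint from
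$Z$. Then there are a component $F$ of $E$ containing $Z$, and a
$B$-eigenvector $h \in k(Y)$, such that the polar set of $h$ contains
$F$ but not $O$. In particular, $F$ is disjoint from $O$.
\end{lemma}

\begin{proof}
Choose an affine open set $A \subseteq Y \setminus Z$ that meets $O$.
Some $f \in k[A]$ fails to be regular at the generic point of $Z$.
Otherwise, generators of $k[A]$ would define a morphism $W \to A$ on an
open set $W$ meeting $Z$. This morphism would agree with the inclusion
$W \to Y$ on $W \cap A$, hence everywhere as $Y$ is separated, and $A$
would meet $Z$.

Write $\divi(f) = \Delta_0 - \Delta_{\infty}$, where $\Delta_0$ and
$\Delta_{\infty}$ are effective and have no common component. Then
$\Delta_{\infty}$ contains $Z$ but not $O$. Replacing $f$ with a power,
we may assume that $\cM := \cO_Y(\Delta_{\infty})$ is $L$-linearized.
Let $s_0, s_{\infty} \in \Gamma(Y,\cM)$ be sections with divisors
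$\Delta_0, \Delta_{\infty}$. For any two $L$-stable subsets $S, S'$ of
$Y$, we have:

\smallskip

\noindent
$(*)$ {\it If some section of $\cM$ vanishes on $S$ but not identically
on $S'$, then so does some $B$-eigenvector in $\Gamma(Y,\cM)$.}

\smallskip

\noindent
Indeed, the sections vanishing on $S$ form a rational $L$-module, which
is generated by its $B$-eigenvectors. If these all vanished on $S'$,
then so would the whole module.

The section $s_{\infty}$ shows that $(*)$ applies to $(S,S') = (Z,O)$.
Let $s$ be the resulting eigenvector, and $F$ a component of $\divi(s)$
containing $Z$. As $B$ is connected, $F$ is $B$-stable. By Lemma
\ref{lem:borel}(ii), $F$ is a component of $E$, and so it is $L$-stable.

One of $s_0$, $s_{\infty}$ does not vanish identically on $F$. So $(*)$
applies to $(S,S') = (\emptyset,F)$, and gives an eigenvector $s'$ that
does not vanish identically on $F$. The function $h := s'/s$ is a
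$B$-eigenvector with a pole along $F$, and it is regular at the points
of $O$ where $s \neq 0$.
\end{proof}

\begin{proposition}\label{prop:orb}
{\rm (i)} The components of $E$ are nonsingular, and each orbit closure
is the transversal intersection of the components containing it.

\smallskip

\noindent
{\rm (ii)} An automorphism of $Y$ that commutes with $G_{\aff}$
preserves each orbit.
\end{proposition}

\begin{proof}
Let $y \in Y$ and $Z := \overline{G_{\aff} \cdot y}$.

(i) Let $E_1,\ldots,E_m$ be the components of $E$ through $y$; they are
the components containing $Z$. By Lemma \ref{lem:sep},
$Z = E_1 \cap \cdots \cap E_m$ as sets (an empty intersection being
$Y$). Lemma \ref{lem:loc}(i) and Krull's height theorem now give
$$
r(y) = \codim(Z) \leq m.
$$
But the product of local equations of $E_1,\ldots,E_m$ equals
$t_1 \cdots t_{r(y)}$ up to a unit, in the factorial ring
$\widehat{\cO}_{Y,y}$. So $m = r(y)$, and these equations are
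$t_1,\ldots,t_m$ up to units and order. In other words, the $E_i$ are
nonsingular and transversal at $y$. Since $y$ is arbitrary, (i) follows.

(ii) Let $c$ be such an automorphism; it permutes the orbits. Let $O$ be
an orbit disjoint from $Z$, and take $h$ as in Lemma \ref{lem:sep}. Then
$h \circ c$ is a $B$-eigenvector of the same weight as $h$. As $B$ has
an open orbit, $(h \circ c)/h$ is constant. So $c$ preserves the polar
set of $h$, which contains $Z$ but not $O$. Hence $c(Z)$ does not
contain $O$. This holds for all such $O$, so $c(Z) \subseteq Z$, and
equality holds by dimension. Thus $c$ preserves the dense orbit
$G_{\aff} \cdot y$ of $Z$.
\end{proof}

\subsection{Structure}
\label{subsec:str}

We can now prove \cite[Thm.~3.2.1]{Br07}.

\begin{theorem}\label{thm:str}
Let $G$ be a connected algebraic group, and $L$ a Levi subgroup of
$G_{\aff}$. Let $X$ be a complete log homogeneous $G$-variety on which
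$G$ acts faithfully or, more generally, with affine kernel. Then
$X = G \times^I Y$, where

\smallskip

\noindent
{\rm (i)} $I$ is a closed subgroup of $G$ in which $G_{\aff}$ has finite
index.

\smallskip

\noindent
{\rm (ii)} $Y$ is a complete nonsingular $I$-variety having an open
$L$-stable subset $V$ such that

\smallskip

{\rm (a)} $V$ is a regular $L$-variety, and

\smallskip

{\rm (b)} the intersection of $V$ with each $G_{\aff}$-orbit in $Y$ is a
single $L$-orbit.

\smallskip

The group $I$ is unique, and $Y$ is unique up to $I$-equivariant
isomorphism. Moreover, $Y$ is spherical under $L$, and $X \to G/I$ is
the Albanese morphism.

Conversely, if $I$, $Y$ and $V$ satisfy {\rm (i)} and {\rm (ii)}, then
$X := G \times^I Y$ is a complete log homogeneous $G$-variety, and the
groups $I$ and $G_{\aff}$ have the same orbits in $Y$. Hence each
$G$-orbit in $X$ meets $Y$ in a single $G_{\aff}$-orbit, and $V$ in a
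single $L$-orbit.
\end{theorem}

\begin{proof}
Let $D$ be the boundary of $X$. Take $I$ and $Y$ as in Lemma
\ref{lem:alb}, so that (i) holds and $X \to G/I$ is the Albanese
morphism. Put $E := D \cap Y$. By Lemma \ref{lem:ind}, $Y$ is complete
and $(Y,E)$ is a homogeneous $G_{\aff}$-pair. By Lemma \ref{lem:borel},
$Y$ is spherical under $L$.

Let $V := Y_L$. This set contains $Y_B$, so it meets every
$G_{\aff}$-orbit $O$. For $y \in O \cap V$, both $L \cdot y$ and $O$
have codimension $r(y)$ by Lemma \ref{lem:loc}(i). So every $L$-orbit in
$O \cap V$ is open in the irreducible variety $O$, which proves (b).
Consequently, the open $L$-orbit in $V$ has complement $E \cap V$, and
the $L$-orbit closures in $V$ are the sets $\overline{O} \cap V$. Now
(R1) and (R2) follow from Proposition \ref{prop:orb}(i), and (R3) from
Lemma \ref{lem:loc}(i). This proves (a).

Next, let $I$, $Y$, $V$ be any data satisfying (i) and (ii). By (a), $Y$
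has an open $G_{\aff}$-orbit, so the uniqueness assertion follows from
Lemma \ref{lem:alb}. Let $E$ be the complement of this orbit. It is
$I$-stable, since $I$ normalizes $G_{\aff}$. By (b), $E \cap V$ is the
boundary of the regular variety $V$, and the $G_{\aff}$-translates of
$V$ cover $Y$. As $(V, E \cap V)$ is a homogeneous $L$-pair, it follows
that $(Y,E)$ is a homogeneous $G_{\aff}$-pair.

By (\ref{eqn:center}), $I = G_{\aff} (I \cap C)$. Applying Proposition
\ref{prop:orb}(ii) to the elements of $I \cap C$, we see that $I$ and
$G_{\aff}$ have the same orbits in $Y$. Finally, $X = G \times^I Y$
(see Remark \ref{rem:fin}(ii) for its existence as a variety) is
complete and log homogeneous by Lemma \ref{lem:ind}. Each of its
$G$-orbits meets $Y$ in a single $I$-orbit, and together with (b) this
gives the last assertion.
\end{proof}

The properties of the boundary announced in the abstract of \cite{Br07}
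follow as well.

\begin{corollary}\label{cor:reg}
A complete log homogeneous $G$-variety $X$ is regular. The components of
its boundary $D$ are nonsingular, and every nonempty intersection of
them is irreducible.
\end{corollary}

\begin{proof}
We may assume that $G$ acts faithfully. By the theorem, all
$G_{\aff}$-stable subsets of $Y$ are $I$-stable. So the components of
$D$ are the $G \times^I F$, where $F$ is a component of $E$, and the
orbit closures in $X$ are the $G \times^I Z$, where $Z$ is a
$G_{\aff}$-orbit closure in $Y$. Thus (R1) and (R2) follow from
Proposition \ref{prop:orb}(i), and (R3) from Lemma \ref{lem:loc}(i). By
transversality, a nonempty intersection of components contains a point
$x$ lying on no other component. By (R2), this intersection is
$\overline{G \cdot x}$.
\end{proof}

\begin{remarks}\label{rem:fin}
(i) In \cite{Br07}, faithfulness is assumed in the introduction and is
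not repeated in the statement of the theorem. Our assumption on the
kernel is the weakest possible: the kernel of the action on
$G \times^I Y$ lies in $I$, which is affine by condition (i).

\smallskip

\noindent
(ii) The converse statement in \cite{Br07} takes for granted that the
quotient $G \times^I Y$ exists as a variety, although $Y$ need not be
projective. This can be justified as follows. By Sumihiro's theorem
\cite[Lem.~8]{Su74}, a normal variety with an action of a connected
affine group is covered by stable quasi-projective open subsets. Apply
this to $Y$ and $G_{\aff}$. The resulting subsets $W$ are $I$-stable,
by the equality of orbits, which was proved without reference to $X$.
For a quasi-projective $I$-variety $W$, the associated bundle
$G \times^I W$ exists as a variety \cite[Props.~3 and 4]{Se58}. These
bundles glue to a scheme over $G/I$. It is separated, because its base
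change to $G$ is $G \times Y$.
\end{remarks}

\end{document}
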